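\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\la}{\longrightarrow}

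\begin{document}

\title{Counting ineffective theta characteristics on degenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound from below the number of ineffective spin structures on a
stable curve in terms of its dual graph, with no generality assumption
on the curve. Among binary curves of genus $g$ the minimum is
$\binom{2g+1}{g}$, attained exactly by the hyperelliptic ones. We
deduce that a smooth curve whose stable reduction has few components
and enough nodes has $4^{g-o(g)}$ ineffective theta characteristics,
where the bound known for arbitrary abelian varieties is $3^g$. This
applies to modular curves of squarefree level and to Shimura curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and preliminaries}

\subsection{Introduction}

A smooth curve $C$ of genus $g$ has $4^g$ theta characteristics. We
write $N_h(C)$ for the number of those having exactly $h$ independent
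sections. Over the complex numbers $N_0(C)$ is the number of
non-vanishing theta constants of the Jacobian. If $C$ is general, then
all the even theta characteristics are ineffective, so that
$N_0(C)=2^{g-1}(2^g+1)$. If $C$ is hyperelliptic, then
\begin{equation}\label{eq:hyp}
N_0(C)=\binom{2g+1}{g}\sim \frac{2}{\sqrt{\pi g}}\,4^g,
\qquad
N_h(C)=\binom{2g+2}{g+1+2h}\quad (h\geq 1);
\end{equation}
see \cite{Mum71}, \cite{Mum84}.

Much less is known about an arbitrary curve. The lower bound $2^g$ of
Marcucci and Pirola \cite{MP} was improved in \cite{APS}. Pareschi and
Salvati Manni \cite{PS} then proved that at least $3^g$ points of order
at most two lie outside the theta divisor of any complex principally
polarized abelian variety, with equality only for products of elliptic
curves. In the opposite direction, Beauville \cite{Bea} constructs
non-hyperelliptic curves with many vanishing thetanulls, and asks how
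many there can be. In view of \eqref{eq:hyp}, the natural expectation
is that
\begin{equation}\label{eq:conj}
N_0(C)\geq \binom{2g+1}{g}\qquad\text{for every smooth curve } C,
\end{equation}
and in particular that $3^g$ can be replaced by $4^{g-o(g)}$ for
Jacobians.

This paper approaches \eqref{eq:conj} through the boundary of the
moduli space of spin curves. Caporaso, Melo and Pacini \cite{CMP}
described this boundary by means of spin graphs. They also computed the
number of sections of every spin structure on a \emph{general} stable
curve with given dual graph \cite[Subsect.~4.3]{CMP}. For
\eqref{eq:conj} one needs statements valid for \emph{every} curve in a
stratum. We obtain them in three steps.
\begin{enumerate}[(1)]
\item We reduce the count, one component at a time, to a problem on a
smooth pointed curve with a Lagrangian boundary condition.
\item We solve this problem exactly for the projective line, by
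comparing the effect of changing one sign with the Ehrenfest urn.
\item We treat components of positive genus by computing the degree of
a determinant on a one-parameter family of square roots.
\end{enumerate}

The specialization of theta characteristics to tropical curves, and the
distribution of their parity, are determined in \cite{Pan} and
\cite{JL}. The fact that changing the sign of the gluing at a node
changes the parity goes back to Harris \cite{Har}, and the use of
isotropic subspaces to Mumford \cite{Mum71}. Here we use these two
ideas to control the actual number of sections. The local factor
$\binom{2m}{m}4^{-m}$ in our bound also occurs in Schrijver's bound for
the number of Eulerian orientations of a graph \cite{Sch}, although
neither result is used to prove the other.

We fall short of proving \eqref{eq:conj} in general. We prove it for
curves with binary reduction, up to a constant factor for curves with
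irreducible rational reduction, and with the right exponential rate for
a much larger class. All our results require bad reduction in residue
characteristic different from $2$, and they say nothing new about a
curve having good reduction everywhere.

\subsection{Outline of the paper}

In Section~\ref{sec:signs} we extend $N_h$ to stable curves, by
counting stable spin structures with their multiplicities. If a smooth
curve $C$ has stable reduction $X$, then $N_0(C)\geq N_0(X)$. Hence
each lower bound below holds also for every smooth curve reducing to
$X$. We then carry out the reduction to one component.

In Section~\ref{sec:rational} we consider \emph{totally degenerate}
curves, that is, stable curves whose components are all rational.

\begin{thmA}
Let $X$ be a totally degenerate stable curve of genus $g$, and let $U$
be a set of vertices of its dual graph meeting every edge. Then
\[
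N_0(X)\geq \frac{4^g}{\prod_{v\in U}\sqrt{\deg(v)+1}}.
\]
\end{thmA}

For \emph{binary} curves, made of two smooth rational components
meeting at $g+1$ points, the same method gives a sharp result for the
whole distribution of $h^0$.

\begin{thmB}
Let $X$ be a binary curve of genus $g\geq2$. For every $h\geq 1$ we
have
\[
\sum_{j\geq h}N_j(X)\leq\sum_{j\geq h}\binom{2g+2}{g+1+2j}.
\]
In particular $N_0(X)\geq\binom{2g+1}{g}$, and equality holds in the
last inequality if and only if $X$ is hyperelliptic.
\end{thmB}

In Section~\ref{sec:genus} we allow components of any genus.

\begin{thmC}
Let $X$ be a stable curve of genus $g$ with $n$ irreducible components.
Let $\gamma$ be the sum of the weights $w(v)$ over the vertices of its
dual graph such that $\deg(v)<2w(v)$. Then
\[
N_0(X)\geq 4^{\,g-2\gamma}\Bigl(\frac{8g}{n}\Bigr)^{-30\sqrt{gn}}.
\]
In particular $N_0(X)=4^{g-o(g)}$ whenever $n=o(g)$ and $\gamma=o(g)$.
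\end{thmC}

We end with an application to modular curves and Shimura curves. For
example, $X_0(p)$ satisfies \eqref{eq:conj} for every prime $p$.

\subsection{Graphs}

Let $G=(V,E,w)$ be a connected weighted graph with $n$ vertices and
first Betti number $b$. Its genus is $g=b+|w|$, where
$|w|=\sum_v w(v)$. A loop contributes $2$ to the degree of its vertex.
If $G$ is stable, then $n\leq 2g$ and $|E|\leq g+n\leq 3g$, and
therefore
\begin{equation}\label{eq:mean}
\frac1n\sum_{v\in V}(\deg(v)+1)\leq \frac{8g}{n},
\qquad \frac{8g}{n}\geq 4 .
\end{equation}

A set of edges $P\subset E$ is \emph{cyclic} if the degree $\deg_P(v)$
of every vertex in $P$ is even. In that case we write
$\deg_P(v)=2m_P(v)$. The cyclic sets form a vector space $\cC_G$ of
dimension $b$ over $\mathbb F_2$. Throughout the paper $\EE$ denotes
the average over a finite set, and $\log$ the natural logarithm.

\begin{lemma}\label{lem:graph}
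Averaging over $P\in\cC_G$, we have
\begin{enumerate}[(a)]
\item $\EE\deg_P(v)\leq \deg(v)/2$ for every $v\in V$;
\item $\EE\sum_{v\in V}|\deg_P(v)-\deg(v)/2|\leq n+\sqrt{n|E|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge lies in half of the cyclic sets, or in none. This gives (a).

For (b), fix a spanning tree $T$. The map $P\mapsto P\ssm T$ is a
bijection from $\cC_G$ to the set of subsets of $E\ssm T$. Hence the
contribution of $E\ssm T$ to $\deg_P(v)-\deg(v)/2$ has mean zero and
variance at most $\deg(v)/2$. The contribution of $T$ has absolute
value at most $\deg_T(v)/2$. Summing over $v$ and using the
Cauchy--Schwarz inequality, the average in (b) is at most
$n-1+\sum_v\sqrt{\deg(v)/2}\leq n+\sqrt{n|E|}$.
\end{proof}

\subsection{Algebraic curves}

We work over an algebraically closed field $k$ of characteristic
different from $2$. Curves are projective, with at worst nodes as
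singularities. Stable curves have genus $g\geq 2$ and no marked points.
A \emph{theta characteristic} on a curve $Y$, possibly disconnected, is
a line bundle $L$ with $L^2\cong\omega_Y$. It is \emph{ineffective} if
$H^0(Y,L)=0$. If $Y$ has theta characteristics, we denote by
$\rho_h(Y)$ the proportion of them having $h^0=h$.

We shall use the following classical fact; see \cite{MP}, \cite{APS}.

\begin{fact}\label{fact:root}
On a smooth connected curve of genus $w$, every line bundle of degree
$2w-2$ has a square root $\zeta$ with $H^0(\zeta)=H^1(\zeta)=0$.
\end{fact}

Indeed, on a principally polarized abelian variety the line bundle
$[2]^*\cO(\Theta)$ is base point free. By the projection formula its
sections are spanned by the pull-backs of the translates of $\Theta$ by
points of order at most two. Hence these translates have no common
point.

\section{Spin structures and signs}\label{sec:signs}

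\subsection{Stable spin curves}

Let $X$ be a stable curve with dual graph $G$. For $P\in\cC_G$ let
$X_P$ be the normalization of $X$ at the nodes not in $P$. We denote by
$\cS_X$ the scheme of stable spin structures on $X$. The following is
contained in \cite{Cor} and \cite[Sect.~1]{CC}; see also
\cite[Subsects.~3.1 and 3.2]{CMP}, and \cite{Jar98}, \cite{Jar00} for
the construction over $\ZZ[1/2]$.

\begin{fact}\label{fact:spin}
\begin{enumerate}[(a)]
\item The points of $\cS_X$ are the pairs $(P,L)$, where $P\in\cC_G$
and $L$ is a theta characteristic on $X_P$. For each $P$ there are
$2^{b_1(P)+2|w|}$ of them, and each has multiplicity $2^{b-b_1(P)}$.
\item The point $(P,L)$ is represented by a line bundle $\widehat L$ on
the blow-up $\widehat X$ of $X$ at $E\ssm P$, and
$h^0(\widehat X,\widehat L)=h^0(X_P,L)$.
\item Consider a stable curve over a discrete valuation ring containing
$1/2$, with geometric special fiber $X$ and smooth geometric generic
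fiber $C$. After a finite base change every theta characteristic of $C$
extends to a stable spin curve. The number of those specializing to a
given point of $\cS_X$ is the multiplicity of that point.
\end{enumerate}
\end{fact}

In the situation of (c) we say that $C$ \emph{has reduction} $X$.

\begin{defi}
We let $N_h(X)$ be the number of points $(P,L)$ of $\cS_X$ such that
$h^0(X_P,L)=h$, counted with multiplicity.
\end{defi}

By part (a) we have
\begin{equation}\label{eq:average}
N_h(X)=4^g\,\EE_{P\in\cC_G}\,\rho_h(X_P).
\end{equation}
Parts (b) and (c), with the upper semicontinuity of $h^0$, give the
following.

\begin{lemma}\label{lem:special}
If $C$ has reduction $X$, then
$\sum_{j\geq h}N_j(C)\leq\sum_{j\geq h}N_j(X)$ for every $h$. In
particular $N_0(C)\geq N_0(X)$.
\end{lemma}

\subsection{Framed square roots}

Let $C$ be a smooth connected curve of genus $w$ and let $B\subset C$
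be a set of $2m$ points. A \emph{framed line bundle} is a line bundle
on $C$ with a trivialization at each point of $B$. The isomorphism
classes of framed line bundles form a group $\Pic(C,B)$, whose identity
component is the generalized Jacobian $J_B$.

Let $M\in\Pic(C,B)$ have even degree. Its square roots in $\Pic(C,B)$
form a torsor under $J_B[2]$. The group $\{\pm1\}^B$ acts on them by
changing the framing. The orbits have equal size, and correspond to the
$4^w$ square roots of the underlying line bundle. In particular $M$ has
at most $4^{w+m}$ square roots.

For a framed line bundle $\xi$ we have an evaluation map
$\ev\colon H^0(C,\xi)\to k^B$. Given a subspace $F\subset k^B$ we set
\[
H_F(\xi):=\ev^{-1}(F),\qquad h_F(\xi):=\dim H_F(\xi).
\]

A \emph{framed theta characteristic} on $(C,B)$ is a square root of
$\omega_C(B)$, the latter being framed by the residues. We endow $k^B$
with the form $\langle x,y\rangle=\sum_b x_by_b$, and call a totally
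isotropic subspace of dimension $m$ \emph{Lagrangian}. If $\xi$ is a
framed theta characteristic, the residue theorem gives
\begin{equation}\label{eq:residue}
\langle\ev(s),\ev(t)\rangle=0\qquad\text{for all } s,t\in H^0(C,\xi).
\end{equation}

\begin{defi}
We let $\beta(w,m)$ be the minimum, over all $(C,B)$ as above and all
Lagrangian $F\subset k^B$, of the proportion of framed theta
characteristics $\xi$ such that $h_F(\xi)=0$.
\end{defi}

\subsection{Reduction to one component}

\begin{prop}\label{prop:product}
Let $X$ be a stable curve and let $U\subset V$ be a set of vertices
meeting every edge and containing every vertex of positive weight. Then
for every $P\in\cC_G$ we have
\[
\rho_0(X_P)\geq\prod_{v\in U}\beta\bigl(w(v),m_P(v)\bigr).
\]
\end{prop}

\begin{proof}
Let $C_v$ be the normalization of the component corresponding to $v$,
and let $B_v\subset C_v$ be the set of the $2m_P(v)$ points lying over
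nodes in $P$. Fix a square root $i$ of $-1$, and order the two branches
$(b,b')$ of each node in $P$.

Given a framed theta characteristic $\xi_v$ on each $(C_v,B_v)$, we
glue them to a line bundle $L$ on $X_P$ by the equations
\begin{equation}\label{eq:glue}
x_{b'}=i\,x_b,
\end{equation}
where $x\in\bigoplus_v k^{B_v}$ is the vector of values of a section.
Then $x_{b'}^2=-x_b^2$, so $L$ is a theta characteristic. The map
$(\xi_v)\mapsto L$ is equivariant for the gluing homomorphism
\[
\prod_v \Pic(C_v,B_v)[2]\la\Pic(X_P)[2].
\]
This homomorphism is surjective: given a trivialization of the square
of a line bundle on $X_P$, we can choose a square root of it at each
node. Hence, if the $\xi_v$ are chosen uniformly and independently,
then $L$ is uniformly distributed among the theta characteristics of
$X_P$.

Order the vertices as $v_1,\dots,v_n$, with those outside $U$ first.
Let $H_j\subset H^0(X_P,L)$ be the space of sections vanishing
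identically on $C_{v_l}$ for all $l>j$. Thus $H_0=0$ and
$H_n=H^0(X_P,L)$.

Suppose $v_j\notin U$. Then $C_{v_j}\cong\PP^1$, and every edge at
$v_j$ joins it to a later vertex. The restriction to $C_{v_j}$ of a
section in $H_j$ vanishes at the $2m_P(v_j)$ points of $B_{v_j}$. As
$\deg\xi_{v_j}=m_P(v_j)-1$, this restriction is zero, and
$H_j=H_{j-1}$.

Suppose $v_j\in U$. Let $F'\subset k^{B_{v_j}}$ be the space of vectors
$x$ for which there exist $s_l\in H^0(\xi_{v_l})$, for $l<j$, such that
\[
(\ev(s_1),\dots,\ev(s_{j-1}),x,0,\dots,0)
\]
satisfies all the equations \eqref{eq:glue}. The sum of the squares of
the coordinates of such a vector is zero. By \eqref{eq:residue} we get
$\langle x,x\rangle=0$. Hence $F'$ is totally isotropic, and we can
choose a Lagrangian $F\supset F'$ depending only on
$\xi_{v_1},\dots,\xi_{v_{j-1}}$. The restriction to $C_{v_j}$ of a
section in $H_j$ lies in $H_F(\xi_{v_j})$. So $H_j=H_{j-1}$ whenever
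$h_F(\xi_{v_j})=0$. For any choice of
$\xi_{v_1},\dots,\xi_{v_{j-1}}$, this happens with probability at least
$\beta(w(v_j),m_P(v_j))$. Multiplying these conditional probabilities
we obtain the statement.
\end{proof}

\subsection{Changing one sign}

For $b\in B$ we denote by $\xi^b$ the framed line bundle obtained from
$\xi$ by changing the sign of the framing at $b$.

\begin{lemma}\label{lem:flip}
Let $\xi$ be a framed theta characteristic and $F$ a Lagrangian.
Suppose that some $s\in H_F(\xi)$ does not vanish at $b$. Then
\[
H_F(\xi^b)=\{t\in H_F(\xi):\ t(b)=0\}.
\]
In particular $h_F(\xi^b)=h_F(\xi)-1$.
\end{lemma}

\begin{proof}
The inclusion $\supset$ is clear. Let $t\in H_F(\xi^b)$, and set
$x=\ev(s)$ and $y=\ev(t)$, both computed with the framing of $\xi$. If
$e_b$ is the basis vector corresponding to $b$, then $x$ and
$y-2y_be_b$ lie in $F$, so they are orthogonal. By \eqref{eq:residue}
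also $x$ and $y$ are orthogonal. Hence $2x_by_b=0$, so $y_b=0$ and
$y\in F$.
\end{proof}

\section{Curves with rational components}\label{sec:rational}

\subsection{The projective line}

Let $\sigma$ be a sum of $2m$ independent uniform signs. The law of
$|\sigma|/2$ is given by
\[
\bar\pi_0(m)=\binom{2m}{m}4^{-m},\qquad
\bar\pi_h(m)=2\binom{2m}{m+h}4^{-m}\quad(h\geq1).
\]

\begin{prop}\label{prop:urn}
Let $B\subset\PP^1$ have $2m$ points and let $F\subset k^B$ be
Lagrangian. Let $\pi_h$ be the proportion of framed theta
characteristics with $h_F=h$. Then
\[
\sum_{j\geq h}\pi_j\leq\sum_{j\geq h}\bar\pi_j(m)
\qquad\text{for every } h.
\]
In particular $\pi_0\geq\bar\pi_0(m)$. If $\pi_0=\bar\pi_0(m)$, then
$\pi_h=\bar\pi_h(m)$ for every $h$.
\end{prop}

\begin{proof}
We may assume $m\geq1$. The underlying line bundle is $\cO(m-1)$, so
$h_F\leq m$. A space of sections of $\cO(m-1)$ of dimension $h\geq1$
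has at most $m-h$ base points.

Fix $0\leq h<m$, and consider the pairs $(\xi,b)$ such that
$h_F(\xi)=h+1$ and $b\in B$ is not a base point of $H_F(\xi)$. Each
$\xi$ with $h_F(\xi)=h+1$ occurs in at least $m+h+1$ such pairs. By
Lemma~\ref{lem:flip}, the injective map $(\xi,b)\mapsto(\xi^b,b)$ sends
them to pairs $(\xi',b)$ such that $h_F(\xi')=h$ and all the sections
in $H_F(\xi')$ vanish at $b$. A given $\xi'$ occurs in at most $m-h$ of
the latter pairs if $h\geq 1$, and in $2m$ of them if $h=0$. Therefore
\[
(m+1)\,\pi_1\leq 2m\,\pi_0,\qquad
(m+h+1)\,\pi_{h+1}\leq(m-h)\,\pi_h\quad(h\geq1).
\]
The numbers $\bar\pi_h(m)$ satisfy the same relations with equality.
Hence the ratio $\pi_h/\bar\pi_h(m)$ is non-increasing for
$0\leq h\leq m$. Since both sequences have sum $1$, all the statements
follow.
\end{proof}

\subsection{Totally degenerate curves}

The next theorem contains Theorem~A.

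\begin{thm}\label{thm:A}
Let $X$ be a totally degenerate stable curve of genus $g$, and let
$U\subset V$ meet every edge. Then
\[
N_0(X)\ \geq\
2^g\sum_{P\in\cC_G}\ \prod_{v\in U}
\binom{2m_P(v)}{m_P(v)}4^{-m_P(v)}
\ \geq\ 4^g\prod_{v\in U}\frac{1}{\sqrt{\deg(v)+1}}.
\]
\end{thm}

\begin{proof}
Here $b=g$, and $\beta(0,m)\geq\bar\pi_0(m)$ by
Proposition~\ref{prop:urn}. So the first inequality follows from
\eqref{eq:average} and Proposition~\ref{prop:product}.

We have $\bar\pi_0(m)\geq(4m+1)^{-1/2}$. This follows by induction on
$m$, because $\bar\pi_0(m+1)/\bar\pi_0(m)=(2m+1)/(2m+2)$ and
\[
(2m+1)^2(4m+5)=(2m+2)^2(4m+1)+1 .
\]
By the concavity of the logarithm, used twice, and by
Lemma~\ref{lem:graph}\,(a),
\begin{align*}
\log\EE\prod_{v\in U}\bar\pi_0(m_P(v))
&\geq-\frac12\sum_{v\in U}\EE\log(2\deg_P(v)+1)\\
&\geq-\frac12\sum_{v\in U}\log(\deg(v)+1).
\end{align*}
This is the second inequality.
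\end{proof}

Taking $U=V$ and using \eqref{eq:mean}, we obtain the following.

\begin{cor}\label{cor:A}
If $X$ is totally degenerate with $n$ components, then
$N_0(X)\geq 4^g(8g/n)^{-n/2}$. If $X$ is also irreducible, then
$N_0(X)\geq 4^g/\sqrt{2g+1}$.
\end{cor}

The ratio of the last bound to $\binom{2g+1}{g}$ tends to
$\sqrt{\pi/8}$. By \eqref{eq:hyp} and Lemma~\ref{lem:special}, applied
to a hyperelliptic curve with irreducible rational reduction, its order
of magnitude cannot be improved.

\subsection{Binary curves}

A binary curve is \emph{hyperelliptic} if there is an isomorphism
between its two components taking each of the $g+1$ nodes to itself;
see \cite{Cap}.

\begin{proof}[Proof of Theorem B]
The cyclic sets are the subsets of $E$ of even cardinality. Fix one,
$P$, with $2m$ elements, and identify the sets $B_v$ of both components
with $P$. Order the branches of every node starting from the first
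component.

Let $\xi_1$ be a framed theta characteristic on the first component.
Its evaluation map is injective, and its image $F\subset k^P$ is
Lagrangian. If $L$ is obtained by gluing $\xi_1$ to $\xi_2$ as in
\eqref{eq:glue}, then $H^0(X_P,L)\cong H_F(\xi_2)$. Applying
Proposition~\ref{prop:urn} for each $\xi_1$, and then
\eqref{eq:average}, we get
\[
\sum_{j\geq h}N_j(X)\leq\sum_{j\geq h}\bar N_j,
\qquad\text{where}\quad
\bar N_j:=2^g\sum_{m}\binom{g+1}{2m}\bar\pi_j(m).
\]
Compare the coefficients of $u^{4j}$ in the identity
\[
(u+u^{-1})^{2g+2}
=\sum_l\binom{g+1}{l}2^{g+1-l}(u^2+u^{-2})^l .
\]
Only the even values of $l$ contribute. We obtain
$\bar N_j=\binom{2g+2}{g+1+2j}$ for $j\geq1$, and
$\bar N_0=\frac12\binom{2g+2}{g+1}=\binom{2g+1}{g}$. This proves the
inequalities.

Suppose $N_0(X)=\bar N_0$. Then $\pi_0=\bar\pi_0(m)$ for every $P$ and
every $\xi_1$. If $|P|=4$, the last part of
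Proposition~\ref{prop:urn} gives $\pi_2>0$. So $X_P$ has a line bundle
of bidegree $(1,1)$ whose space of sections has dimension $2$ and
restricts isomorphically to each component. This pencil identifies the
two components compatibly with the four nodes in $P$. Hence any four
nodes have the same cross-ratio on the two components, and $X$ is
hyperelliptic. (For $g=2$ there is nothing to check.)

Conversely, let $X$ be hyperelliptic and identify its components. Then
$\xi_2$ is obtained from $\xi_1$ by a sign vector
$\epsilon\in\{\pm1\}^P$, and $h_F(\xi_2)=\dim(F\cap\epsilon F)$. Let
$I\subset P$ be the set where $\epsilon=-1$. The space
$F\cap\epsilon F$ is the direct sum of the vectors of $F$ supported on
$I$ and of those supported on $P\ssm I$. Since $F$ is the space of
values of polynomials of degree less than $m$, up to rescaling the
coordinates, this sum has dimension $\bigl||I|-m\bigr|$. Therefore
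$\pi_h=\bar\pi_h(m)$ for all $h$, and $N_h(X)=\bar N_h$.
\end{proof}

\section{Components of positive genus}\label{sec:genus}

On a component of positive genus the sections may have too many base
points for the argument of Proposition~\ref{prop:urn}. Instead, we show
that $h_F$ is small on average, and then we lower it to zero by a few
changes of sign.

\subsection{A first moment estimate}

In this subsection $C$ is a smooth connected curve of genus $w$, and
$B\subset C$ has $2m$ points. We fix a framed line bundle $M$ of degree
$2(w-1+m)$ and a subspace $F\subset k^B$ of dimension $m$, not
necessarily isotropic.

\begin{lemma}\label{lem:exist}
Some square root $\xi$ of $M$ in $\Pic(C,B)$ has $h_F(\xi)=0$.
\end{lemma}

\begin{proof}
Choose $I\subset B$ with $|I|=m$ and $k^I\oplus F=k^B$. By
Fact~\ref{fact:root}, the line bundle $M(-2I)$ has a square root
$\zeta$ without cohomology. Frame $\xi=\zeta(I)$ so that it is a square
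root of $M$. Evaluation at $I$ is an isomorphism $H^0(\xi)\to k^I$. For
$\epsilon\in\{\pm1\}^B$ consider the composition
\[
H^0(\xi)\stackrel{\ev}{\la}k^B\stackrel{\epsilon}{\la}k^B\la k^B/F .
\]
By the Cauchy--Binet formula its determinant has the form
$\sum_{|I'|=m}c_{I'}\prod_{b\in I'}\epsilon_b$, with $c_I\neq0$.
Distinct squarefree monomials are linearly independent functions on
$\{\pm1\}^B$. So the determinant is non-zero for some $\epsilon$, and
we change the framing of $\xi$ accordingly.
\end{proof}

Fix a point $y\in C\ssm B$. For a square root $\xi$ of $M$, let
$a_1<\dots<a_h$ be the orders of vanishing at $y$ of the non-zero
sections in $H_F(\xi)$, and set
\[
\ell(\xi):=\sum_{l=1}^h(a_l+1).
\]

\begin{prop}\label{prop:moment}
Assume $m\geq1$. Averaging over the square roots of $M$ in
$\Pic(C,B)$, we have
\[
\EE\,\ell(\xi)\leq\frac{w+2m}{4}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. A family of square roots.}
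For $x\in C\ssm B$, frame $\cO(x-y)$ by its canonical rational section.
Let $T^o$ be the curve of pairs $(x,\xi)$ such that $\xi^2=M(x-y)$ in
$\Pic(C,B)$. It is the pull-back of the isogeny
$[2]\colon J_B\to J_B$ by the Abel--Jacobi map $C\ssm B\to J_B$. Hence
it is an \'etale cover of $C\ssm B$ of degree $d=|J_B[2]|$. It is
connected, because the pull-back of any separable isogeny of $J_B$ by
this map is irreducible \cite[Ch.~VI, \S2, Prop.~10]{Ser}. Let
$\phi\colon T\to C$ be its smooth completion. Write
$\Gamma\subset T\times C$ for the graph of $\phi$, and
$p\colon T\times C\to T$ for the projection. The fiber $\phi^{-1}(y)$
is the set of square roots of $M$.

As $B\neq\emptyset$, framed line bundles have no non-trivial
automorphisms. So there is a universal line bundle on $T^o\times C$,
with a trivialization $\sigma_b$ along $T^o\times\{b\}$ for each
$b\in B$. Extend it to a line bundle $\cL$ on the smooth surface
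$T\times C$, and set $\cL_b=\cL|_{T\times\{b\}}$. Then
\[
\cL^2\cong M(-y)\otimes\cO(\Gamma+p^*D),\qquad
2\operatorname{div}(\sigma_b)=\phi^*b+D,
\]
for a divisor $D$ supported on $T\ssm T^o$. For every $t\in T$ there is
$b\in B$ with $b\neq\phi(t)$, since $|B|\geq2$. So all the coefficients
of $D$ are even, and after twisting $\cL$ we may assume $D=0$. In
particular each $\sigma_b$ is a regular section of $\cL_b$.

\smallskip
\emph{Step 2. The determinant.}
Let $A$ be an effective divisor of large degree on $C$, disjoint from
$B\cup\{y\}$. Consider the vector bundles
\[
\cK^0=p_*\cL(A)\oplus(F\otimes\cO_T),\qquad
\cK^1=p_*\bigl(\cL(A)|_{T\times A}\bigr)\oplus\bigoplus_{b\in B}\cL_b ,
\]
both of rank $\deg A+2m$, and the map
\[
\Phi\colon\cK^0\la\cK^1,\qquad
\Phi(s,f)=\bigl(s|_A,\ (s(b)-f_b\sigma_b)_{b\in B}\bigr).
\]
The kernel of $\Phi$ at a point $(x,\xi)\in T^o$ is $H_F(\xi)$. By
Lemma~\ref{lem:exist} and the connectedness of $T$, the section
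$\det\Phi$ is not zero. Its number of zeros is
\[
\deg\cK^1-\deg\cK^0=-\deg Rp_*\cN,\qquad\text{where }\cN=\cL(-B).
\]
Let $c$ be the numerical class of $T\times\{y\}$, and let
$K=(2w-2)c$ be the relative canonical class. We have $c^2=0$,
$\Gamma\cdot c=d$, $\Gamma^2=d(2-2w)$, and
\[
\cN-\tfrac12K\equiv\tfrac12\bigl(\Gamma-(2m+1)c\bigr).
\]
By the Grothendieck--Riemann--Roch theorem,
\[
\deg Rp_*\cN=\tfrac12\bigl(\cN-\tfrac12K\bigr)^2
=\tfrac18\,d\,\bigl(2-2w-2(2m+1)\bigr)=-\frac{d(w+2m)}{4}.
\]
It remains to show that $\det\Phi$ vanishes to order at least
$\ell(\xi)$ at each of the $d$ points $(y,\xi)$.

\smallskip
\emph{Step 3. The order of vanishing.}
Let $z$ be a local coordinate on $C$ at $y$. Then $t=\phi^*z$ is a
local coordinate on $T$ at $(y,\xi)$. Fix $j\geq1$ and set
$R=k[t]/(t^j)$. The binomial series $(1-t/z)^{\pm1/2}$ have
coefficients in $\ZZ[1/2]$, so they make sense over $R$. Let $\xi'$ be
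the sheaf of meromorphic sections of $\xi\otimes R$ equal to
$\xi\otimes R$ away from $y$, and to
$(1-t/z)^{-1/2}(\xi\otimes R)$ near $y$. We give it the framing of
$\xi$.

Near $y$ the line bundle $\cO(\Gamma-y)$ is generated by
$(1-t/z)^{-1}$. Hence $\xi'$ is a framed square root of
$M(\Gamma-y)$ over $R$ reducing to $\xi$. As $[2]$ is \'etale, $\xi'$
is the restriction of the framed line bundle $\cL$.

Suppose that $s\in H_F(\xi)$ vanishes to order at least $j-1$ at $y$.
Then $(1-t/z)^{1/2}s$ is regular at $y$ modulo $t^j$. So $s$ is a
section of $\xi'$, with the same values on $B$. In other words, $s$
lifts to the kernel of $\Phi$ modulo $t^j$.

Now put $\Phi$ in diagonal form over $k[[t]]$, with entries
$t^{e_1},t^{e_2},\dots$. The elements of the kernel modulo $t$ that
lift to the kernel modulo $t^j$ form a space of dimension
$|\{l:e_l\geq j\}|$. Therefore
\[
|\{l:\ e_l\geq j\}|\geq|\{l:\ a_l+1\geq j\}| .
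\]
Summing over $j\geq 1$ we get $\sum_l e_l\geq\ell(\xi)$, as required.
\end{proof}

\begin{cor}\label{cor:moment}
Assume $m\geq1$, and let $\xi$ vary among the framed theta
characteristics on $(C,B)$.
\begin{enumerate}[(a)]
\item For every Lagrangian $F$ we have $\EE\,h_F(\xi)^2\leq(w+2m)/2$.
\item The proportion of $\xi$ with $H^0(\xi(-B))\neq0$ is at most
$(w+2)/(4m+4)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:moment}, because
$\ell(\xi)\geq h(h+1)/2$ for $h=h_F(\xi)$.

For (b), choose three distinct points $b,b',y$ of $C$. Apply
Proposition~\ref{prop:moment} to the set $B'=\{b,b'\}$, the line
$F'=\{x_b=0\}\subset k^{B'}$, and the line bundle
$M'=\omega_C(-B+2my+2b)$ of degree $2w$, with any framing on $B'$. The
square roots of $M'$ are the line bundles $\xi'=\xi(-B+my+b)$ with
$\xi^2\cong\omega_C(B)$, each with the same number of framings. A
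non-zero section of $\xi(-B)$ gives an element of $H_{F'}(\xi')$
vanishing to order at least $m$ at $y$, so that $\ell(\xi')\geq m+1$.
Since $\EE\,\ell(\xi')\leq(w+2)/4$, we are done.
\end{proof}

\subsection{Proof of the general bound}

\begin{prop}\label{prop:beta}
\begin{enumerate}[(a)]
\item For all $w$ and $m$ we have $\beta(w,m)\geq4^{-w-m}$.
\item If $m\geq1$ and $8m\geq3w$, then
$\beta(w,m)\geq\frac16(2m+1)^{-\sqrt{3(w+2m)}}$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:exist}.

For (b), set $r=\sqrt{3(w+2m)}$. By Corollary~\ref{cor:moment}, the
proportion of $\xi$ with $h_F(\xi)>r$ is at most $1/6$. The proportion
with $H^0(\xi(-B))\neq0$ is at most
$(w+2)/(\frac32w+4)\leq 2/3$. Hence at least one sixth of the framed
theta characteristics satisfy
\[
h_F(\xi)\leq r\qquad\text{and}\qquad H^0(\xi(-B))=0 .
\]
The second condition does not depend on the framing, and it says that
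no non-zero section vanishes at all the points of $B$. So, as long as
$h_F>0$, Lemma~\ref{lem:flip} provides a change of sign lowering $h_F$
by one. Thus each such $\xi$ is obtained from a framed theta
characteristic with $h_F=0$ by changing at most $r$ signs. The set $B$
has at most $(2m+1)^r$ subsets of cardinality at most $r$, and the
statement follows.
\end{proof}

\begin{proof}[Proof of Theorem C]
Fix $P\in\cC_G$ and $v\in V$. Write $d=\deg(v)$, $w=w(v)$ and
$m=m_P(v)$, so that $2m\leq d$. We bound $-\log\beta(w,m)$ in three
cases.

If $d<2w$, then $m<w$, and Proposition~\ref{prop:beta}\,(a) gives
\[
-\log\beta(w,m)\leq2w\log4 .
\]

If $d\geq2w$ and $2m<3d/8$, the same proposition gives
\[
-\log\beta(w,m)\leq\tfrac{11}{16}\,d\log4\leq d\leq8\,|2m-d/2| .
\]

Finally, let $d\geq2w$ and $2m\geq3d/8$. By stability $d>0$, so
$m\geq1$. Moreover $8m\geq3w$ and $3(w+2m)\leq9(d+1)$. By
Proposition~\ref{prop:beta}\,(b),
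\[
-\log\beta(w,m)\leq\log6+3\psi(d+1),
\qquad\text{where }\psi(u)=\sqrt u\,\log u .
\]

We add these bounds over $v$ and average over $P$. By
Proposition~\ref{prop:product} with $U=V$, and by
Lemma~\ref{lem:graph}\,(b),
\[
-\EE\log\rho_0(X_P)\leq
2\gamma\log4+8\bigl(n+\sqrt{n|E|}\bigr)+n\log6
+3\sum_{v\in V}\psi(\deg(v)+1).
\]
The function $\psi$ is increasing and concave for $u\geq1$. By
\eqref{eq:mean}, the last term is therefore at most
$3\sqrt8\,\sqrt{gn}\,\log(8g/n)$. Since $n\leq2g$, $|E|\leq3g$ and
$8g/n\geq 4$, the two middle terms add up to at most
\[
\bigl(8\sqrt2+8\sqrt3+\sqrt2\log6\bigr)\sqrt{gn}
\leq28\sqrt{gn}\leq21\sqrt{gn}\,\log(8g/n).
\]
Hence
$-\EE\log\rho_0(X_P)\leq2\gamma\log4+30\sqrt{gn}\,\log(8g/n)$.
We conclude by \eqref{eq:average} and the concavity of the logarithm.
\end{proof}

\begin{remark}
Some restriction on the dual graph is needed for a stable curve to have
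$4^{g-o(g)}$ ineffective spin structures. Let $g\geq3$, and let $X$ be
a projective line with $g$ tails of arithmetic genus one, smooth or
nodal. Every spin structure normalizes the $g$ separating nodes, so
$N_0(X)=3^g$. For smooth curves with such a reduction,
\eqref{eq:conj} cannot be deduced from Lemma~\ref{lem:special}.
\end{remark}

\subsection{An application}

We apply our bounds to two classical families of complex curves. The
first one includes all the curves $X_0(N)$ of genus at least $2$ with
$N$ squarefree.

\begin{prop}
\begin{enumerate}[(a)]
\item Let $p$ be an odd prime not dividing $N$, and assume that
$C=X_0(Np)$ has genus $g\geq2$. Then
\[
N_0(C)\geq4^g(4g)^{-43\sqrt g}.
\]
If $X_0(N)$ has genus zero, for example if $N=1$, then
$N_0(C)\geq\binom{2g+1}{g}$.
\item Let $X^D$ be the Shimura curve attached to a maximal order in the
indefinite quaternion algebra over $\mathbb Q$ of discriminant $D>1$,
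and let $g$ be its genus. Then $N_0(X^D)=4^{g-o(g)}$ as $D\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) By \cite[VI.6]{DR}, the curve $C$ has a model over $\ZZ_p$ whose
geometric special fiber $X$ consists of two copies of $X_0(N)$ crossing
transversally at the supersingular points. Let $w$ be the genus of
$X_0(N)$ and $s$ the number of crossing points, so that $g=2w+s-1$. If
$w=0$, then $X$ is binary and Theorem~B applies.

If $w\geq1$, then $X_0(N)$ has at least two cusps. The map
$C\to X_0(N)$ has degree $p+1$, and exactly two points lie over each
cusp. By the Riemann--Hurwitz formula,
\[
2g-2\geq(p+1)(2w-2)+2(p-1),
\]
that is, $s\geq(p-1)w\geq2w$. In both cases $X$ is stable, with $n=2$
and $\gamma=0$. We conclude by Theorem~C and Lemma~\ref{lem:special}.

(b) Let $p$ be the largest prime factor of $D$. It is odd, and it tends
to infinity with $D$, as $D$ is squarefree. By the
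\v{C}erednik--Drinfeld theorem \cite{BC}, \cite{Kur}, the curve $X^D$
has a semistable model at $p$ with rational components. Its dual graph
is the quotient of the $(p+1)$-regular tree by a group acting without
inversions. The stabilizers of the vertices are the unit groups, modulo
$\pm1$, of maximal orders in a definite quaternion algebra over
$\mathbb Q$, so they have order at most $12$. Hence every vertex of the
dual graph has degree at least $(p+1)/12$. If there are $n$ vertices,
then
\[
g\geq n\Bigl(\frac{p+1}{24}-1\Bigr).
\]
The stable reduction of $X^D$ is thus totally degenerate, with $O(g/p)$
components. Corollary~\ref{cor:A} and Lemma~\ref{lem:special} give
$N_0(X^D)\geq4^g\exp\bigl(-O(g\log p/p)\bigr)$.
\end{proof}

\end{document}
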